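\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ti}{\widetilde}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\fdom}{\mathfrak{Q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Relative Oscillation Theory for Compact Resolvent Differences]{Relative Oscillation Theory for Sturm--Liouville Operators with Compact Resolvent Difference}
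\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for any two Sturm--Liouville operators with compact resolvent difference, the spectral shift in gaps is the weighted number of zeros of a Wronskian taken in an explicit gauge. For trace class differences, the winding number of this Wronskian also gives Krein's function inside the essential spectrum. For the ordinary Wronskian the identity remains true when the Hilbert--Schmidt condition of Kr\"uger and Teschl is relaxed to compactness. For general semibounded pairs it can fail, but by at most four, and this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Gesztesy, Simon, and Teschl \cite{gst} counted the eigenvalues of a Sturm--Liouville operator in an essential spectral gap by the zeros of a Wronskian; see \cite{gz,hs} for Hamiltonian systems. Kr\"uger and Teschl \cite{kt,kt2} turned this into a comparison of two operators $H_0$, $H_1$ associated with
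\be\label{tau}
\tau_j=\frac1{r_j}\Big(-\frac{d}{dx}p_j\frac{d}{dx}+q_j\Big),\qquad j=0,1.
\ee
Their main result \cite[Thm.~4.11]{kt2} identifies Krein's spectral shift function with a weighted number of zeros of the Wronskian of two Weyl solutions,
\be\label{ktformula}
\xi(\lam,H_1,H_0)=\#(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam)),\qquad \lam\in\R\cap\rho(H_0)\cap\rho(H_1).
\ee
It requires $r_0=r_1$, comparable $p$'s, several form bounds, and a Hilbert--Schmidt condition on $|p_1-p_0|^{1/2}$ and $|q_1-q_0|^{1/2}$. For perturbations of a periodic operator the last condition is one of integrability. In \cite[Thm.~3.13]{kt} it is avoided for $p_0=p_1$, but there the perturbation must have one sign near singular endpoints and only energies in the same gap are compared. Behrndt, Schmitz, Teschl, and Trunk \cite{bstt} allow $r_0\ne r_1$ and obtain relative nonoscillation, but no exact count.

The left-hand side of \eqref{ktformula} makes sense whenever the resolvent difference is trace class. Read as the index of a pair of spectral projections \cite{ass,pu}, it makes sense even if this difference is merely compact. Our aim is to settle what becomes of \eqref{ktformula} in this generality.

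We prove \eqref{ktformula} with ``Hilbert--Schmidt'' replaced by ``compact'', with weaker form bounds, and with different weights (Theorem~\ref{thm:ord}). It does not extend to all semibounded pairs with trace class resolvent difference: the optimal bound for the error is four (Theorem~\ref{thm:four}). The reason is that the resolvents do not control the quasi-derivatives $p_ju_j'$ pointwise. Once the vectors $(u_j,p_ju_j')$ are expressed in frames determined by the operators themselves, the error disappears. This yields our main result, Theorem~\ref{thm:main}, an exact formula for \emph{every} pair with compact resolvent difference. It needs no semiboundedness and no further relation between the coefficients or the boundary conditions. Theorem~\ref{thm:line} extends it from the gaps to almost every real $\lam$.

The proofs glue $H_1$ to $H_0$ at a moving point. For the usual matching conditions this is the cut-off path of \cite{kt,kt2}. Lemma~\ref{lem:flow} is an instance of the familiar principle that spectral flow equals a Maslov index (see \cite{rs} and, for singular problems, \cite{hpw}). Using Wronskians with two reference solutions as coordinates goes back to Rofe-Beketov (see \cite{kt3}). The trace computation in Section~\ref{sec:trace} is of Jost--Pais type \cite{jp,oy}. The new ingredient is the balancing in Definition~\ref{def:bal}, which forces the glued operators to converge.

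Section~\ref{sec:wz} introduces the Wronskians and Section~\ref{sec:rot} states the results. Sections~\ref{sec:glue}--\ref{sec:trace} contain the proofs and Section~\ref{sec:ex} the counterexamples. The appendix lists what we use about the index and the spectral shift function.

\section{Weighted zeros of Wronskians, Pr\"ufer angles, and gauges}
\label{sec:wz}

Throughout, $-\infty\le a<b\le\infty$ and the coefficients in \eqref{tau} are real, with $p_j,r_j>0$ and $p_j^{-1},q_j,r_j\in L^1_{loc}(a,b)$. The operator $H_j$ is any self-adjoint realization of $\tau_j$ in $L^2((a,b),r_jdx)$ with separated boundary conditions. To compare $H_0$ and $H_1$ we move both to $L^2(a,b)$ by the unitary maps $f\mapsto\sqrt{r_j}f$, and we write $R_j(z)$ for their resolvents there. For $r_0=r_1$ this changes nothing. We set
\[
\Omega=\R\cap\rho(H_0)\cap\rho(H_1).
\]

Let $W_x(u,v)=u\,pv'-pu'\,v$, where each function is paired with the coefficient $p_j$ of its own equation. For $z\in\rho(H_j)$ let $\psi_{j,-}(z)$ and $\psi_{j,+}(z)$ be the Weyl solutions of $\tau_ju=zu$. They are square integrable near $a$, respectively $b$, and satisfy the boundary condition there, if there is one. We recall some standard facts (cf.\ \cite[Ch.~9]{te}). The kernel of $R_j(z)$ is
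\be\label{green}
\sqrt{r_j(s)r_j(t)}\,\frac{\psi_{j,-}(z,\min(s,t))\,\psi_{j,+}(z,\max(s,t))}{W(\psi_{j,+}(z),\psi_{j,-}(z))}.
\ee
Locally in $z$ the Weyl solutions can be chosen analytic, and real for real $z$. With a dot denoting $\partial_z$,
\be\label{wdot}
W_x(\dot\psi_{j,-},\psi_{j,-})=\int_a^x\psi_{j,-}^2r_j\,dt,\qquad
W_x(\dot\psi_{j,+},\psi_{j,+})=-\int_x^b\psi_{j,+}^2r_j\,dt.
\ee
For a compact interval $I\subset(a,b)$ the operator $\chi_IR_j(z)$ is trace class. Indeed, by \eqref{green} it is a finite rank perturbation of the resolvent of a regular problem on $I$, and that resolvent is trace class by Mercer's theorem.

By a \emph{gauge} we mean a pair $M$ of continuous maps $M_0,M_1:(a,b)\to SL(2,\R)$. For solutions $u_j$ of $\tau_ju_j=zu_j$ put
\[
\vec u_j(x)=M_j(x)\begin{pmatrix}u_j(x)\\ p_ju_j'(x)\end{pmatrix},\qquad
W^M_x(u_0,u_1)=\det(\vec u_0(x),\vec u_1(x)).
\]
For real nontrivial solutions write $\vec u_j=\rho_j(\sin\theta_j,\cos\theta_j)^\top$ with $\rho_j>0$ and continuous Pr\"ufer angles $\theta_j$. Then $W^M=-\rho_0\rho_1\sin\Delta$, where $\Delta=\theta_1-\theta_0$. Following \cite{kt}, the weighted number of zeros in $(c,d)$ is
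\be\label{count}
\#^M_{(c,d)}(u_0,u_1)=\ceil{\Delta(d)/\pi}-\floor{\Delta(c)/\pi}-1.
\ee
Its limit as $c\downarrow a$, $d\uparrow b$ is denoted by $\#^M(u_0,u_1)$ if it exists. The \emph{ordinary gauge} $M_0=M_1=1$ gives the quantities of \cite{kt2}, and for it we drop the superscript. One calls $\tau_1-\lam$ \emph{relatively nonoscillatory} with respect to $\tau_0-\lam$ if $\#_{(c,d)}(u_0,u_1)$ stays bounded for solutions at energy $\lam$. This does not depend on the choice of the solutions.

\begin{definition}\label{def:bal}
Fix $\mu\in\Omega$ and let $\phi_{j,\pm}=\psi_{j,\pm}(\mu)$ be real with $W(\phi_{j,+},\phi_{j,-})=1$. Put
\[
n_{j,-}(x)^2=\int_a^x\phi_{j,-}^2r_j\,dt,\qquad n_{j,+}(x)^2=\int_x^b\phi_{j,+}^2r_j\,dt,\qquad
\gamma_j=\Big(\frac{n_{j,+}}{n_{j,-}}\Big)^{1/2}.
\]
The \emph{balanced gauge} at $\mu$ is given by
\[
\vec u_j(x)=\begin{pmatrix}\gamma_j(x)\,W_x(u_j,\phi_{j,-})\\ \gamma_j(x)^{-1}W_x(\phi_{j,+},u_j)\end{pmatrix}.
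\]
Quantities taken in this gauge carry a tilde.
\end{definition}

Thus $\vec\phi_{j,+}=(\gamma_j,0)^\top$ and $\vec\phi_{j,-}=(0,\gamma_j^{-1})^\top$, so $\det M_j=1$. Up to sign, $M_j$ depends only on $H_j$ and $\mu$. Explicitly,
\[
\ti W_x(u_0,u_1)=\frac{\gamma_0}{\gamma_1}W_x(u_0,\phi_{0,-})W_x(\phi_{1,+},u_1)-\frac{\gamma_1}{\gamma_0}W_x(\phi_{0,+},u_0)W_x(u_1,\phi_{1,-}),
\]
which reduces to $W_x(u_0,u_1)$ if $H_0=H_1$.

\section{Relative oscillation theory}
\label{sec:rot}

Suppose $R_1(z)-R_0(z)$ is compact. We define $\xi(\lam)=\xi(\lam,H_1,H_0)$ on $\Omega$, up to an additive constant, by
\be\label{defxi}
\xi(\lam)-\xi(\mu)=\ind\big(P_{(\mu,\lam)}(H_1),P_{(\mu,\lam)}(H_0)\big),\qquad \mu<\lam.
\ee
If both operators are bounded from below, then, unless stated otherwise, we fix the constant by $\xi=0$ below their spectra. If the operators are \emph{resolvent comparable}, that is, if $R_1(z)-R_0(z)$ is trace class, then $\xi$ is Krein's spectral shift function with the sign used in \cite[(7.4)]{kt2}; see the appendix.

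\begin{theorem}\label{thm:main}
Suppose $R_1(z)-R_0(z)$ is compact and use the balanced gauge at some $\mu\in\Omega$. Then for every $\lam\in\Omega$ the Wronskian $\ti W_x(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam))$ has no zeros near $a$ and $b$, and
\[
\xi(\lam)-\xi(\mu)=\ti\#(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam)).
\]
In particular, for semibounded operators and $\mu$ below both spectra, the right-hand side equals $\xi(\lam)$.
\end{theorem}

We prove this in Section~\ref{sec:norm}. Inside the essential spectrum, the number of zeros has to be replaced by a winding number. For $\im z>0$ the function $x\mapsto W^M_x(\psi_{0,+}(z),\psi_{1,-}(z))$ never vanishes (see Lemma~\ref{lem:glue}). Let $-\pi\,\omega^M_{(c,d)}(z)$ be the increment of its argument over $[c,d]$.

\begin{theorem}\label{thm:line}
Suppose $H_0$, $H_1$ are resolvent comparable and $\mu\in\Omega$. Use the balanced gauge at $\mu$ and normalize Krein's function by $\xi=0$ near $\mu$. Then $\ti\omega_{(c,d)}(\lam+i0)$ exists for a.e.\ $\lam\in\R$, and
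\[
\lim_{c\downarrow a,\,d\uparrow b}\ti\omega_{(c,d)}(\,\cdot+i0)=\xi\quad\text{in }L^1\big(\R,(\lam^2+1)^{-1}d\lam\big).
\]
Moreover, $\xi(\lam)=\lim_{\eps\downarrow0}\lim_{c\downarrow a,\,d\uparrow b}\ti\omega_{(c,d)}(\lam+i\eps)$ for a.e.\ $\lam\in\R$.
\end{theorem}

The proof is in Section~\ref{sec:trace}. The only resolvent comparable pairs not covered are those whose spectrum is all of $\R$. For weak and Ces\`aro limits of finite interval counts for half-line Schr\"odinger operators, compare \cite{bm}.

We now return to the ordinary Wronskian and abbreviate
\[
\#_{(c,d)}(\lam)=\#_{(c,d)}(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam))
\]
for a fixed choice of signs. We use $\#(\lam)$ and $\#^M(\lam)$ in the same way.

\begin{theorem}\label{thm:four}
Suppose $R_1(z)-R_0(z)$ is compact and $\lam,\mu\in\Omega$. For all $c$ close to $a$ and $d$ close to $b$,
\be\label{four1}
\big|\#_{(c,d)}(\lam)-\#_{(c,d)}(\mu)-(\xi(\lam)-\xi(\mu))\big|\le4.
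\ee
If $H_0$ and $H_1$ are bounded from below, then also
\be\label{four2}
\big|\#_{(c,d)}(\lam)-\xi(\lam)\big|\le4,
\ee
and so $\tau_1-\lam$ is relatively nonoscillatory with respect to $\tau_0-\lam$. The constant in \eqref{four2} is optimal, even for resolvent comparable operators with $r_0=r_1$.
\end{theorem}

The inequalities are proved in Section~\ref{sec:norm} and the optimality in Example~\ref{ex:four}. Relative nonoscillation in gaps was obtained under pointwise conditions on the coefficients in \cite[Lem.~4.7]{kt2} and \cite[Thm.~3.2]{bstt}. The following sufficient conditions make the error vanish.

\begin{hypothesis}\label{hyp}
One of the following holds.
\begin{enumerate}
\item[(A)] The functions $r_1/r_0$ and $r_0/r_1$ are bounded, and $H_0$ is bounded from below, with form $\fh_0$ and form domain $\fdom\subset AC_{loc}(a,b)$. The map
\[
Bf=\Big(|p_1-p_0|^{1/2}f',\ \big(|q_1-q_0|+|r_1-r_0|\big)^{1/2}f\Big)
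\]
is bounded from $\fdom$ to $L^2(a,b)^2$, and $B(H_0-z)^{-1}$ is compact. The form $\int_a^b\big((p_0-p_1)_+|f'|^2+(q_0-q_1)_+|f|^2\big)dx$ has $\fh_0$-bound less than one, and $H_1$ is the operator of the form
\[
\fh_0(f)+\int_a^b\big((p_1-p_0)|f'|^2+(q_1-q_0)|f|^2\big)dx,\qquad f\in\fdom.
\]
\item[(B)] We have $p_0=p_1$ and $r_0=r_1$. The function $V=(q_1-q_0)/r_0$ has $H_0$-bound less than one, $H_1=H_0+V$, and $|V|^{1/2}R_0(z)$ is compact.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{thm:ord}
Assume Hypothesis~\ref{hyp}. Then $R_1(z)-R_0(z)$ is compact, $\#(\lam)$ exists for all $\lam\in\Omega$, and $\#(\lam)-\xi(\lam)$ is constant on $\Omega$. In case {\rm(A)},
\[
\xi(\lam,H_1,H_0)=\#(\psi_{0,\pm}(\lam),\psi_{1,\mp}(\lam)),\qquad\lam\in\Omega.
\]
If in case {\rm(A)} we have $r_0=r_1$ and $B(H_0-z)^{-1}$ is Hilbert--Schmidt, then the conclusions of Theorem~\ref{thm:line} hold in the ordinary gauge, with $\xi=0$ below the spectra.
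\end{theorem}

This contains \cite[Thm.~4.11]{kt2}, where $H_1$ is likewise a form sum. Conditions (i)--(iii) of \cite[H.4.10]{kt2} imply the form bounds in (A), because $(p_0-p_1)_+\le(1-C_1^{-1})p_0$ and $|p_1-p_0|\le C_1p_0$. Condition (iv) there says that $B(H_0-z)^{-1}$ is Hilbert--Schmidt.

For example, let $(a,b)=\R$, let $p_j,r_j$ lie between positive constants, and let $\sup_n\int_n^{n+1}|q_0|\,dx<\infty$. Then (A) holds as soon as
\[
\int_n^{n+1}\big(|p_1-p_0|+|q_1-q_0|+|r_1-r_0|\big)dx\to0,\qquad|n|\to\infty,
\]
with no condition on the rate or the sign. Here $\fdom=H^1(\R)$, and the form bounds follow from Sobolev's inequality. The operator $\chi_{(-N,N)}B(H_0-z)^{-1}$ is Hilbert--Schmidt by \eqref{green}. The remainder tends to zero in norm as $N\to\infty$, by the standard estimate $\sup_{[n,n+1]}(|f|^2+|p_0f'|^2)\le C\int_n^{n+1}(|f|^2+|\tau_0f|^2)dx$.

The reflection $x\mapsto-x$ preserves all hypotheses and both counts $\#$ and $\ti\#$, and it interchanges the two choices of signs. So from now on we consider only the pair $(\psi_{0,+},\psi_{1,-})$.

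\section{Gluing two operators}
\label{sec:glue}

Fix a gauge $M$. For $x\in(a,b)$ put
\[
\chi_-=\chi_{(a,x)},\qquad\chi_+=\chi_{(x,b)},\qquad w(z,x)=W^M_x(\psi_{0,+}(z),\psi_{1,-}(z)).
\]
Let $r^x=\chi_-r_1+\chi_+r_0$, and define $p^x$, $q^x$ in the same way. The \emph{glued operator} $H^x$ in $L^2((a,b),r^xdt)$ acts as $\tau_1$ on $(a,x)$ and as $\tau_0$ on $(x,b)$. It carries the boundary condition of $H_1$ at $a$, that of $H_0$ at $b$, and the interface condition
\be\label{interface}
M_1(x)\begin{pmatrix}f\\p_1f'\end{pmatrix}(x-)=M_0(x)\begin{pmatrix}f\\p_0f'\end{pmatrix}(x+).
\ee
We move it to $L^2(a,b)$ as before and denote its resolvent by $R^x(z)$. Let $\Psi_-$ be the continuation of $\psi_{1,-}(z)|_{(a,x)}$ to a solution on $(a,b)$ satisfying \eqref{interface}, and let $\Psi_+$ be the continuation of $\psi_{0,+}(z)|_{(x,b)}$. Since $\det M_j=1$, condition \eqref{interface} preserves Wronskians. In particular $W(\Psi_+,\Psi_-)=w(z,x)$ on both sides of $x$.

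\begin{lemma}\label{lem:glue}
The operator $H^x$ is self-adjoint. Let $z\in\rho(H_0)\cap\rho(H_1)$. If $w(z,x)=0$, then $z$ is a simple eigenvalue of $H^x$. Otherwise $z\in\rho(H^x)$, and $R^x(z)$ has the kernel
\be\label{greenx}
\sqrt{r^x(s)r^x(t)}\;\Psi_-(\min(s,t))\,\Psi_+(\max(s,t))/w(z,x).
\ee
Moreover, $R^x(z)-R_0(z)-\chi_-(R_1(z)-R_0(z))\chi_-$ has finite rank, and $x\mapsto H^x$ is norm resolvent continuous.
\end{lemma}

\begin{proof}
Green's identity shows that $H^x$ is symmetric. An eigenfunction must be a multiple of both $\Psi_-$ and $\Psi_+$, so it exists precisely if $w=0$. Hence $w\neq0$ for nonreal $z$.

Let $w\ne0$. Taking Wronskians with $\psi_{1,-}$ shows that
\[
\Psi_+/w=\psi_{1,+}/W(\psi_{1,+},\psi_{1,-})+\beta(x)\psi_{1,-}\quad\text{on }(a,x),
\]
where $\beta$ is continuous in $x$. There is an analogous formula for $\Psi_-/w$ on $(x,b)$. So \eqref{greenx} is the kernel of
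\[
\chi_-R_1(z)\chi_-+\chi_+R_0(z)\chi_++F^x,
\]
where $F^x$ is a combination, with coefficients continuous in $x$, of the four rank one operators built from $\chi_-\sqrt{r_1}\psi_{1,-}$ and $\chi_+\sqrt{r_0}\psi_{0,+}$. This operator is bounded, and by variation of constants it inverts $H^x-z$. It is norm continuous in $x$ because $\chi_IR_j(z)$ and $R_j(z)\chi_I$ are compact for compact $I$. Finally, $\chi_\mp R_0(z)\chi_\pm$ has rank one.
\end{proof}

For $\lam\in\Omega$ let $\Delta(\lam,x)$ be the difference of the Pr\"ufer angles of $\psi_{1,-}(\lam)$ and $\psi_{0,+}(\lam)$ in the gauge $M$.

\begin{lemma}\label{lem:flow}
Suppose $R_1(z)-R_0(z)$ is compact and let $\mu<\lam$ lie in $\Omega$. Then
\[
N(\mu,\lam,x)=\ind\big(P_{[\mu,\lam)}(H^x),P_{[\mu,\lam)}(H_0)\big)-\ceil{\Delta(\lam,x)/\pi}+\ceil{\Delta(\mu,x)/\pi}
\]
does not depend on $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glue}, $R^x(z)-R_0(z)$ is compact. So $\mu,\lam\notin\sigma_{ess}(H^x)$ and the index is defined. Fix $x_0$. Choose $\mu'<\mu<\lam'<\lam$ with $[\mu',\mu]\cup[\lam',\lam]\subset\Omega$ and $\mu',\lam'\in\rho(H^{x_0})$. Extend $\Delta(\ell,x)$ continuously to $\ell$ in these two intervals.

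The derivative with respect to $\ell$ of the Pr\"ufer angle of $\psi$ is $W_x(\dot\psi,\psi)/|\vec\psi(x)|^2$. So by \eqref{wdot}, $\Delta(\ell,x)$ is strictly increasing in $\ell$. The eigenvalues of $H^x$ in the two intervals are the points where $\Delta\in\pi\Z$, whence
\[
\dim\Ran P_{[\lam',\lam)}(H^x)=\ceil{\Delta(\lam,x)/\pi}-\ceil{\Delta(\lam',x)/\pi},
\]
and likewise for $[\mu',\mu)$. Since $P_{[\mu,\lam)}=P_{[\mu',\lam')}+P_{[\lam',\lam)}-P_{[\mu',\mu)}$, we obtain $N(\mu,\lam,x)=N(\mu',\lam',x)$ for all $x$.

For $x$ near $x_0$ we have $\mu',\lam'\in\rho(H^x)$. There $P_{[\mu',\lam')}(H^x)$ is norm continuous, and $\Delta(\mu',x),\Delta(\lam',x)\notin\pi\Z$. Thus $N$ is locally constant in $x$, hence constant.
\end{proof}

We call the gauge \emph{admissible} if one can choose $U^x\in\{1,\chi_--\chi_+\}$ such that, in the norm resolvent sense,
\be\label{adm}
U^xH^xU^x\to H_0\quad(x\downarrow a),\qquad U^xH^xU^x\to H_1\quad(x\uparrow b).
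\ee
Note that $U^xR_j(z)U^x-R_j(z)$ has rank at most two.

\begin{lemma}\label{lem:adm}
Suppose $R_1(z)-R_0(z)$ is compact and $M$ is admissible. Then for every $\lam\in\Omega$ the function $w(\lam,\cdot)$ has no zeros near $a$ and $b$. In particular $\#^M(\lam)$ exists. Moreover, $\#^M(\lam)-\xi(\lam)$ is constant on $\Omega$.
\end{lemma}

\begin{proof}
Let $\mu<\lam$ lie in $\Omega$, and abbreviate $P_j=P_{[\mu,\lam)}(H_j)$ and $P^x=P_{[\mu,\lam)}(H^x)$. By \eqref{adm}, for $c$ near $a$ and $d$ near $b$ the points $\mu,\lam$ belong to $\rho(H^c)\cap\rho(H^d)$, and
\[
\|P^c-U^cP_0U^c\|<1,\qquad\|P^d-U^dP_1U^d\|<1.
\]
The first fact gives the claim on the zeros. The second, together with the chain rule for the index and Lemma~\ref{lem:sign}, gives $\ind(P^c,P_0)=0$ and $\ind(P^d,P_0)=\ind(P_1,P_0)$.

Since $\Delta(\ell,c)\notin\pi\Z$ for $\ell=\mu,\lam$, we have $\#^M_{(c,d)}(\ell)=\ceil{\Delta(\ell,d)/\pi}-\ceil{\Delta(\ell,c)/\pi}$. Now the identity $N(\mu,\lam,c)=N(\mu,\lam,d)$ reads $\#^M_{(c,d)}(\lam)-\#^M_{(c,d)}(\mu)=\ind(P_1,P_0)$.
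\end{proof}

\section{Approximation in norm}
\label{sec:norm}

We begin with the estimate behind Definition~\ref{def:bal}. Put $T_j=R_j(\mu)$, $T^x=R^x(\mu)$, and $D=T_1-T_0$.

\begin{lemma}\label{lem:key}
In the balanced gauge at $\mu$ we have $w(\mu,x)>0$ for all $x$. For each $x$ there are $U,U'\in\{1,\chi_--\chi_+\}$ such that
\[
\|UT^xU-T_1\|_*\le5\|D\chi_+\|_*,\qquad\|U'T^xU'-T_0\|_*\le5\|\chi_-D\|_*,
\]
where $\|\cdot\|_*$ is either the operator norm or the trace norm.
\end{lemma}

\begin{proof}
From $\vec\phi_{j,+}=(\gamma_j,0)^\top$ and $\vec\phi_{j,-}=(0,\gamma_j^{-1})^\top$ we get $w(\mu,x)=\gamma_0/\gamma_1$, where $\gamma_j=\gamma_j(x)$. We also get $\Psi_+=(\gamma_0/\gamma_1)\phi_{1,+}$ on $(a,x)$ and $\Psi_-=(\gamma_0/\gamma_1)\phi_{0,-}$ on $(x,b)$. Introduce the real unit vectors and the positive numbers
\[
f_j=\chi_-\sqrt{r_j}\,\phi_{j,-}/n_{j,-}(x),\quad g_j=\chi_+\sqrt{r_j}\,\phi_{j,+}/n_{j,+}(x),\quad\kappa_j=n_{j,-}(x)n_{j,+}(x).
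\]
Write $f\otimes g$ for the operator with kernel $f(s)g(t)$. Then $\chi_-T_j\chi_+=\kappa_j\,f_j\otimes g_j$ by \eqref{green}. Since $(\gamma_1/\gamma_0)n_{1,-}n_{0,+}=\sqrt{\kappa_0\kappa_1}$, formula \eqref{greenx} gives
\[
\chi_-T^x\chi_-=\chi_-T_1\chi_-,\quad\chi_+T^x\chi_+=\chi_+T_0\chi_+,\quad\chi_-T^x\chi_+=\sqrt{\kappa_0\kappa_1}\,f_1\otimes g_0.
\]

Conjugation by $\chi_--\chi_+$ changes the sign of the off-diagonal blocks and nothing else. So we can choose $U$ such that
\[
E=\chi_-(UT^xU-T_1)\chi_+=f_1\otimes\big(\sigma\sqrt{\kappa_0\kappa_1}\,g_0-\kappa_1g_1\big),
\]
where $\sigma=\pm1$ and $t=\sigma\spr{g_0}{g_1}\in[0,1]$. We claim that
\be\label{elem}
\|E\|^2=\kappa_0\kappa_1+\kappa_1^2-2t\kappa_1\sqrt{\kappa_0\kappa_1}\le2\big(\kappa_0^2+\kappa_1^2-2t\kappa_0\kappa_1\big).
\ee
Both sides of the inequality are affine in $t$. For $t=0$ it is obvious, and for $t=1$ it follows from $\kappa_1(\sqrt{\kappa_0}-\sqrt{\kappa_1})^2\le(\kappa_0-\kappa_1)^2$.

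On the other hand, $\chi_-D\chi_+=\kappa_1f_1\otimes g_1-\kappa_0f_0\otimes g_0$ has rank at most two. Comparing with its Hilbert--Schmidt norm gives
\[
2\|\chi_-D\chi_+\|^2\ge\kappa_0^2+\kappa_1^2-2\kappa_0\kappa_1\spr{f_0}{f_1}\spr{g_0}{g_1}\ge\kappa_0^2+\kappa_1^2-2t\kappa_0\kappa_1.
\]
Together with \eqref{elem} this yields $\|E\|\le2\|\chi_-D\chi_+\|$. As $E$ has rank at most one and $UT^xU-T_1=E+E^*-\chi_+D\chi_+$, the first estimate follows. The second is proved in the same way, with $U'$ chosen according to the sign of $\spr{f_0}{f_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $D$ is compact, $\chi_+\to0$ strongly as $x\uparrow b$, and $\chi_-\to0$ strongly as $x\downarrow a$. So Lemma~\ref{lem:key} shows that the balanced gauge is admissible. It also shows $\ti\#(\mu)=0$, since $w(\mu,\cdot)$ has no zeros. Now apply Lemma~\ref{lem:adm}.
\end{proof}

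\begin{proof}[Proof of \eqref{four1} and \eqref{four2}]
Use the balanced gauge at $\mu$. The matrix $M_j(x)^{-1}$ maps vectors with angle $\vartheta$ to vectors with angle $F_{j,x}(\vartheta)$. Here $F_{j,x}$ is an increasing homeomorphism of $\R$ which commutes with the shift by $\pi$ and is jointly continuous in $(x,\vartheta)$. It converts balanced Pr\"ufer angles into ordinary ones. Adding a multiple of $\pi$ to $F_{j,x}$ does not affect \eqref{count}.

Let $\vartheta_0,\vartheta_1$ be the balanced angles of $\psi_{0,+}(\lam),\psi_{1,-}(\lam)$ at $x$. Then $\ti\Delta=\vartheta_1-\vartheta_0$, while in the ordinary gauge $\Delta=F_{1,x}(\vartheta_1)-F_{0,x}(\vartheta_0)$. With $K=F_{0,x}^{-1}\circ F_{1,x}$, the numbers $\Delta/\pi$ and $(K(\vartheta_1)-\vartheta_0)/\pi$ have the same floor and the same ceiling. Consequently, if $k$ is an integer with
\be\label{kk}
|K(\vartheta)-\vartheta-k\pi|<2\pi\quad\text{for all }\vartheta,
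\ee
then the floors of $\Delta/\pi-k$ and $\ti\Delta/\pi$ differ by at most two, and so do the ceilings.

By monotonicity and periodicity, $|K(\vartheta)-\vartheta-K(0)|<\pi$. So \eqref{kk} holds whenever $|K(0)-k\pi|\le\pi/2$. At energy $\mu$ we have $\vartheta_0=\pi/2$ and $\vartheta_1=0$. We may therefore take $k=\ceil{\Delta(\mu,d)/\pi}$ at $x=d$ and $k=\floor{\Delta(\mu,c)/\pi}+1$ at $x=c$. This gives $|\#_{(c,d)}(\lam)-\#_{(c,d)}(\mu)-\ti\#_{(c,d)}(\lam)|\le4$, and \eqref{four1} follows from Theorem~\ref{thm:main}.

For \eqref{four2} take $\mu$ below both spectra. Then $T_j\ge0$, so $\phi_{j,-}\phi_{j,+}\ge0$ by \eqref{green}. This product would change sign at a zero of $\phi_{j,-}$, so $\phi_{j,-}$ has no zeros. Hence we can arrange $F_{j,x}(0)\in(0,\pi)$ for all $x$, and then $F_{j,x}([0,\pi))\subset(0,2\pi)$. Thus $|F_{1,x}-F_{0,x}|<2\pi$, which is \eqref{kk} with $k=0$. So $|\#_{(c,d)}(\lam)-\ti\#_{(c,d)}(\lam)|\le4$, and we use Theorem~\ref{thm:main} again.
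\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ord}, except for its last sentence]
We show that the ordinary gauge is admissible. Write $H^a=H_0$ and $H^b=H_1$. For $y\in\{a,b\}$ let $\chi$ be the characteristic function of the interval between $x$ and $y$.

In case (B), $H_0+\chi_-V$ is self-adjoint on $\dom(H_0)=\dom(H_1)$ and is contained in $H^x$, hence equal to it. For fixed nonreal $z$ the operators $|V|^{1/2}R^x(z)=|V|^{1/2}R_0(z)(H_0-z)R^x(z)$ are compact and uniformly bounded. Moreover,
\[
R^x(z)-R^y(z)=\pm\big(|V|^{1/2}R^x(\bar z)\big)^*\,\mathrm{sgn}(V)\,\chi\,|V|^{1/2}R^y(z).
\]
This is compact and tends to zero in norm as $x\to y$. So Lemma~\ref{lem:adm} applies.

In case (A) consider the forms
\[
\fh^x(f)=\fh_0(f)+\int_a^x\big((p_1-p_0)|f'|^2+(q_1-q_0)|f|^2\big)dt,\qquad a\le x\le b.
\]
By the form bounds we can fix $\mu$ so negative that $\fh^x(f)-\mu\int|f|^2r^x$ is equivalent, uniformly in $x$, to the square of the norm of $\fdom$. Let $G^x:\fdom^*\to\fdom$ be the inverse of this form. It is bounded uniformly in $x$.

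We check that the operator of $\fh^x$ in $L^2((a,b),r^xdt)$ is $H^x$. Let $f$ be in its domain. Testing with the elements of $\dom(H_1)$ which vanish on $[x,b)$ shows that the operator acts as $\tau_1$ on $(a,x)$ and that $f$ satisfies the boundary condition of $H_1$ at $a$. The same argument with $H_0$ applies on $(x,b)$. As $f\in\fdom$, it is continuous at $x$. For compactly supported $v\in\dom(H_0)$ we have $\fh^x(v,f)=\int(p^x\bar v'f'+q^x\bar vf)\,dt$. Choosing $v(x)\ne0$ and integrating by parts shows that $p^xf'$ is continuous at $x$. So the operator is contained in $H^x$, and both are self-adjoint.

Thus $\mu\in\rho(H^x)$ and $T^x=J^xG^xJ^{x*}$, where $J^x:\fdom\to L^2(a,b)$ is multiplication by $\sqrt{r^x}$. There is a bounded diagonal multiplication operator $S$ such that
\[
(G^x)^{-1}=(G^a)^{-1}+B^*S\chi_-B.
\]
Put $K^x=BG^xJ^{a*}$. Then $K^a$ is compact by assumption, and the resolvent identity gives
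\be\label{Kx}
K^x=\big(1-BG^xB^*S\chi_-\big)K^a.
\ee
So every $K^x$ is compact. Next,
\[
T^x-T^y=J^x(G^x-G^y)J^{x*}+(J^x-J^y)G^yJ^{x*}+\big((J^x-J^y)G^yJ^{y*}\big)^*.
\]
Here $G^x-G^y=\pm G^xB^*S\chi BG^y$ and $J^{x*}=J^{a*}\sqrt{r^x/r_0}$. Also $J^x-J^y$ is a contraction applied to $\chi B$, since $|\sqrt{r_1}-\sqrt{r_0}|^2\le|r_1-r_0|$. Hence each of the three terms is a product of uniformly bounded operators and $\chi K^y$ or its adjoint. So $T^x-T^y$ is compact and tends to zero in norm as $x\to y$.

Therefore Lemma~\ref{lem:adm} applies. Finally $\#(\mu)=0=\xi(\mu)$, because $\mu$ lies below the spectrum of every $H^x$, so that $w(\mu,\cdot)$ has no zeros.
\end{proof}

\section{Approximation in trace norm}
\label{sec:trace}

\begin{lemma}\label{lem:trace}
Let $H_0$, $H_1$ be resolvent comparable and $\mu\in\Omega$. Suppose that in the gauge $M$ the function $w(\mu,\cdot)$ has no zeros, and that the resolvents at $\mu$ of the operators in \eqref{adm} converge in trace norm. Then the conclusions of Theorem~\ref{thm:line} hold for $\omega^M$.
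\end{lemma}

\begin{proof}
By Lemma~\ref{lem:glue}, $T^d-T^c$ is trace class. Let $\xi_{c,d}$ be the spectral shift function of $(H^d,H^c)$ which vanishes near $\mu$. By the chain rule, \eqref{krein}, \eqref{xieta}, and Lemma~\ref{lem:sign},
\be\label{L1}
\int_\R\frac{|\xi_{c,d}(\lam)-\xi(\lam)|}{(\lam-\mu)^2}\,d\lam\le\|U^dT^dU^d-T_1\|_1+\|U^cT^cU^c-T_0\|_1,
\ee
and the right-hand side tends to zero as $c\downarrow a$, $d\uparrow b$.

Next we compute $\tr(R^d(z)-R^c(z))$ for $\im z>0$. Let $s<c<d<t$ and $x\in\{c,d\}$. We indicate the dependence of $\Psi_\pm$ and $w$ on $x$ by a superscript. The operator $\chi_{(s,t)}R^x(z)\chi_{(s,t)}$ is trace class. Its trace is the integral of \eqref{greenx} over the diagonal; apply \cite[Thm.~3.9]{si} to its two diagonal blocks, in the variable $\int r^x$.

We have $W(\dot\Psi^x_-,\Psi^x_+)'=r^x\Psi^x_-\Psi^x_+$. This Wronskian is continuous at $x$ because \eqref{interface} does not involve $z$. Since $\dot w^x=W_t(\dot\Psi^x_+,\Psi^x_-)+W_t(\Psi^x_+,\dot\Psi^x_-)$, we find
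\[
\tr\big(\chi_{(s,t)}R^x(z)\chi_{(s,t)}\big)=-\frac{\dot w^x}{w^x}+W_t\Big(\dot\psi_{0,+},\frac{\Psi^x_-}{w^x}\Big)-W_s\Big(\dot\psi_{1,-},\frac{\Psi^x_+}{w^x}\Big).
\]
On $(d,b)$ the solution $\Psi^d_-/w^d-\Psi^c_-/w^c$ has vanishing Wronskian with $\psi_{0,+}$, so it is a constant multiple of $\psi_{0,+}$. Likewise $\Psi^d_+/w^d-\Psi^c_+/w^c$ is a multiple of $\psi_{1,-}$ on $(a,c)$. Subtract the formulas for $x=d$ and $x=c$ and let $s\downarrow a$, $t\uparrow b$. The boundary terms vanish by \eqref{wdot}, and we obtain
\[
\int_\R\frac{\xi_{c,d}(\lam)}{(\lam-z)^2}\,d\lam=\tr\big(R^d(z)-R^c(z)\big)=-L'(z),
\]
where $L(z)$ is the increment over $[c,d]$ of a continuous branch of $x\mapsto\log w(z,x)$.

The function $L$ does not depend on the normalization of the Weyl solutions. It is analytic in the upper half-plane and near $\mu$, and $L(\mu)$ is real. Hence
\[
L(z)=L(\mu)-\int_\R\Big(\frac1{\lam-z}-\frac1{\lam-\mu}\Big)\xi_{c,d}(\lam)\,d\lam.
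\]
Taking imaginary parts shows that $\omega^M_{(c,d)}$ is the Poisson integral of $\xi_{c,d}$. So $\omega^M_{(c,d)}(\lam+i0)=\xi_{c,d}(\lam)$ a.e., and \eqref{L1} is the first claim. It also implies that $\omega^M_{(c,d)}(z)$ converges to the Poisson integral of $\xi$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line} and of the last sentence of Theorem~\ref{thm:ord}]
If $D$ is trace class, then $\|D\chi_+\|_1\to0$ as $x\uparrow b$ and $\|\chi_-D\|_1\to0$ as $x\downarrow a$. So by Lemma~\ref{lem:key}, Lemma~\ref{lem:trace} applies to the balanced gauge.

In case (A) with $r_0=r_1$, the map $J^x$ does not depend on $x$, and $T^x-T^y=\pm K^{x*}S\chi K^y$. If $K^a$ is Hilbert--Schmidt, the Hilbert--Schmidt norms of the $K^x$ are uniformly bounded by \eqref{Kx}. So $T^x-T^y$ is trace class and $\|T^x-T^y\|_1\to0$ as $x\to y\in\{a,b\}$. Thus Lemma~\ref{lem:trace} applies to the ordinary gauge.
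\end{proof}

\section{Counterexamples}
\label{sec:ex}

The first example shows that the Hilbert--Schmidt condition in \cite[H.4.10]{kt2} cannot be replaced by resolvent comparability, even if all other conditions there are kept.

\begin{example}\label{ex:schr}
Let $(a,b)=\R$, $p_j=r_j=1$, and $q_0=0$. Pick $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\min\zeta'<-4$, and put
\[
g(x)=1+\sum_{n\ge1}2^{-n}\zeta\big(2^n(x-n)\big),\qquad q_1=\frac{g''+2g'}{g}.
\]
Then $q_1$ is smooth and $\sup_n\int_n^{n+1}|q_1|\,dx<\infty$, so $q_1$ is infinitesimally form bounded. At energy $-1$ we have
\[
\psi_{0,+}=e^{-x},\qquad\psi_{1,-}=e^xg,\qquad\psi_{1,+}=\psi_{1,-}\int_x^\infty\psi_{1,-}^{-2}\,dt.
\]
Let $A$ be the operator with kernel $e^{t-s}\chi_{\{t<s\}}$. By \eqref{green}, $R_0(-1)=A^*A$ and $R_1(-1)=gA^*g^{-2}Ag\ge0$. Therefore
\[
R_1(-1)-R_0(-1)=(g-1)R_0(-1)g+R_0(-1)(g-1)+gA^*(g^{-2}-1)Ag.
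\]
The first two terms are trace class by the Birman--Solomyak criterion \cite[Thm.~4.5]{si}, since $g-1$ and $(k^2+1)^{-1}$ belong to $\ell^1(L^2)$. The third is trace class because $|g^{-2}-1|^{1/2}A$ is Hilbert--Schmidt. So the operators are resolvent comparable, and $\xi(-1)=0$.

But $W_x(\psi_{0,+},\psi_{1,-})=2g+g'$ equals $2$ at the integers and is negative somewhere in each interval $(n,n+1)$, $n\ge1$. Hence $\#(\psi_{0,+},\psi_{1,-})$ does not exist.
\end{example}

\begin{example}\label{ex:four}
We show that the constant in \eqref{four2} is attained. Let $L_0=-d^2/dx^2+Q_0$ on $\R$, with $Q_0$ smooth and periodic, be such that $0$ lies in a spectral gap above the first band. The Floquet solutions $\psi_\pm$ of $L_0u=0$ which decay at $\pm\infty$ have periodic, interlacing zeros. Normalize their Pr\"ufer angles by $0<\theta_--\theta_+<\pi$.

Choose open intervals $I$, $I'$ with disjoint closures, each containing exactly two zeros of $\psi_+\psi_-$. In $I$ the zero of $\psi_+$ comes first, and in $I'$ that of $\psi_-$. A combination $\pm\psi_+\pm\psi_-$ is positive on the closed interval between two consecutive zeros. So we may assume that some solution is positive on $\overline I$, and another one on $\overline{I'}$. Let $\ell$ be a period so large that the translates of $\overline I$ and $\overline{I'}$ by $\ell\Z$ are pairwise disjoint. Put $X_n=(I\cup I')+n\ell$ and $X=\bigcup_nX_n$.

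\emph{The second equation.} Let $\varphi$ be an increasing smooth diffeomorphism of $\R$ and let $g>0$ be smooth, with $\varphi(x)-x$ and $g-1$ being $\ell$-periodic and supported in $X$. The functions $g\cdot(u\circ\varphi)$ with $L_0u=0$ are the solutions of an $\ell$-periodic equation
\[
L_1v=-(p_1v')'+Q_1v=0,\qquad p_1=(g^2\varphi')^{-1}.
\]
Let $\theta_{1,-}$ be the Pr\"ufer angle of $g\cdot(\psi_-\circ\varphi)$ which agrees with $\theta_-$ outside $X$. The function $\Delta=\theta_{1,-}-\theta_+$ is $\ell$-periodic. If $\theta_-(\varphi(y))\in(k\pi,(k+1)\pi)$ for some $y\in X$, then $\theta_{1,-}(y)$ lies in the same interval. It can be given any value there by choosing $g'(y)$, with $g(y)=1$.

Take $y\in I$ to the left of both zeros in $I$, and let $\varphi(y)$ lie to the right of both. Then $\theta_+(y)\in((m-1)\pi,m\pi)$ and $\theta_-(\varphi(y))\in((m+1)\pi,(m+2)\pi)$ for some $m$. So we can arrange $\Delta(y)\in(2\pi,3\pi)$.

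Take $y'\in I'$ to the right of both zeros in $I'$, and let $\varphi(y')$ lie to the left of both. Then $\theta_+(y')\in(m'\pi,(m'+1)\pi)$ and $\theta_-(\varphi(y'))\in((m'-1)\pi,m'\pi)$ for some $m'$. So we can arrange $\Delta(y')\in(-2\pi,-\pi)$. By \eqref{count}, for all large $n$,
\be\label{pm4}
\#_{(y'-n\ell,\,y+n\ell)}=4,\qquad\#_{(y-n\ell,\,y'+n\ell)}=-4.
\ee

\emph{The operators.} Let $r=4^{-|n|}$ on $X_n$ and $r=1$ outside $X$, and put $\tau_j=r^{-1}L_j$. The solutions at energy $0$ are those of $L_j$. In particular both endpoints are limit point. The inverses $L_j^{-1}$ are bounded in $L^2(\R)$, so $0\in\Omega$ and $R_j(0)=\sqrt rL_j^{-1}\sqrt r$. The two kernels agree when both variables lie outside $X$. By periodicity,
\[
\|\chi_XR_j(0)\|_1\le\sum_n2^{-|n|}\|\chi_{X_0}L_j^{-1}\|_1<\infty.
\]
So $H_0$ and $H_1$ are resolvent comparable.

By the choice of $I$ and $I'$ there is a smooth $\ell$-periodic $v_0>0$ with $L_0v_0=0$ on $X$. Then $v_1=g\cdot(v_0\circ\varphi)$ satisfies $L_1v_1=0$ on $X$. Since $r=1$ outside $X$, we have $(\tau_j+C)v_j\ge0$ for large $C$. Jacobi's factorization gives $H_j\ge-C$.

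Now \eqref{four2} and \eqref{pm4} force $\xi(0)=0$, and both errors $+4$ and $-4$ occur arbitrarily close to the endpoints. This completes the proof of Theorem~\ref{thm:four}.
\end{example}

Semiboundedness cannot be dropped from the nonoscillation statement in Theorem~\ref{thm:four}. Keep $L_0$ and $r$ as above, but form $L_1$ by compressing $L_0$ in each translate of $I$ by a change of variable and inserting a piece of length $2\pi\delta$ with $p_1=\delta$ and $Q_1=-1/\delta$. The transfer matrix across each translate is unchanged, so the operators are again resolvent comparable with $0\in\Omega$. But $\Delta$ now increases by $2\pi$ in every period.

\section{Appendix: The index and the spectral shift function}

For orthogonal projections $P$, $Q$ with compact difference one defines
\[
\ind(P,Q)=\dim\ker(P-Q-1)-\dim\ker(P-Q+1).
\]
By \cite{ass}, this is the Fredholm index of $QP:\Ran P\to\Ran Q$. It vanishes if $\|P-Q\|<1$, and it equals $\tr(P-Q)$ if $P-Q$ is trace class. It obeys the chain rule $\ind(P,Q)+\ind(Q,Q')=\ind(P,Q')$. It is also additive under orthogonal sums, since the off-diagonal blocks of $QP$ are then compact.

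If $R_1(z)-R_0(z)$ is compact, then so is $f(H_1)-f(H_0)$ for all $f\in C_0(\R)$, by the Stone--Weierstrass theorem. For $\mu<\lam$ in $\Omega$ there is an $f\in C_c^\infty(\R)$ with $P_{(\mu,\lam)}(H_j)=f(H_j)$ for $j=0,1$. Hence \eqref{defxi} is meaningful and consistent. For semibounded operators it is, up to conventions, the function studied in \cite{pu}.

Krein's theorem \cite[Ch.~8]{ya} states the following. For bounded self-adjoint $T$, $T'$ with trace class difference there is a unique compactly supported $\eta=\eta(\cdot,T',T)\in L^1(\R)$ such that, for all smooth $g$,
\be\label{krein}
\tr\big(g(T')-g(T)\big)=\int_\R\eta(t)g'(t)\,dt;\qquad\text{moreover,}\quad\|\eta\|_{L^1}\le\|T'-T\|_1.
\ee
By uniqueness $\eta$ also obeys the chain rule. For resolvent comparable $H_0$, $H_1$ and $\mu\in\Omega$, the spectral shift function vanishing near $\mu$ is
\be\label{xieta}
\xi(\lam)=\eta\big((\lam-\mu)^{-1},R_1(\mu),R_0(\mu)\big).
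\ee
It satisfies $\tr(f(H_1)-f(H_0))=-\int\xi f'\,d\lam$ for $f\in C_c^\infty(\R)$ and for $f(\lam)=(\lam-z)^{-1}$. So it agrees with \eqref{defxi} on $\Omega$. The sign is opposite to Krein's, so that $\xi$ increases at the eigenvalues of $H_1$.

\begin{lemma}\label{lem:sign}
Let $U$ be self-adjoint and unitary. If $UPU-P$ is compact, then $\ind(UPU,P)=0$. If $UTU-T$ is trace class, then $\eta(\cdot,UTU,T)=0$.
\end{lemma}

\begin{proof}
Conjugation by $U$ turns each of $UPU-P$ and $g(UTU)-g(T)=Ug(T)U-g(T)$ into its negative. So the eigenvalues $\pm1$ of the first have equal multiplicity, and the second has trace zero.
\end{proof}

\end{document}
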